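# The infinitesimal Guo–Jacquet trace formula by pairing flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huajie Li's infinitesimal Guo–Jacquet trace formula for a central simple algebra containing a quadratic field. We prove absolute convergence, polynomiality in the truncation parameter, the Poisson identity, and the formula for the regular semisimple terms. The truncated kernel is an alternating sum over flags, and we pair these flags by an explicit sign-reversing involution. This reduces convergence to a crude bound for a difference of two terms. The same involution gives polynomiality and the convex-hull weights.

## 1. The theorem

Let $F$ be a number field with ring of adèles $\mathbb A$. Let $\mathfrak g$ be a central simple $F$-algebra containing a quadratic field $E=F(\alpha)$, with $\alpha^2\in F$. Let $\mathfrak h$ and $\mathfrak s$ consist of the elements that commute and anticommute with $\alpha$, respectively. The $F$-group $H=\mathfrak h^\times$ acts on $\mathfrak s$ by $Y^x=x^{-1}Yx$. Let $H^1\subset H(\mathbb A)$ be the subgroup where the reduced norm has absolute value $1$, and put $[H]=H(F)\backslash H^1$.

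For an $F$-vector space $X$, give $X_{\mathbb A}$ the Haar measure for which $X$ has covolume $1$. Likewise, $[N]=N(F)\backslash N(\mathbb A)$ has volume $1$ for unipotent $N$.

**Matrices.** Write $\mathfrak h=M_r(\Delta)$ with $\Delta$ a division algebra. Let $C$ be the centralizer of $M_r(F)$ in $\mathfrak g$, so that $\mathfrak g=M_r(C)$ and $\alpha\in C$. By Skolem–Noether, some $\tau\in C^\times$ anticommutes with $\alpha$. Hence
$$C=\Delta\oplus\Delta\tau,\qquad \mathfrak s=M_r(\Delta\tau).$$
This covers both Cases I and II of [Li, §3.4].

The form $\langle X,Y\rangle=\mathrm{Trd}(XY)$ is nondegenerate on $\mathfrak s$, since $\mathfrak h\perp\mathfrak s$. It pairs the $(j,l)$ entry with the $(l,j)$ entry. Fix a nontrivial character $\Psi$ of $\mathbb A/F$. For a Schwartz–Bruhat function $f$ on $\mathfrak s_{\mathbb A}$, put $\hat f(Y)=\int f(X)\Psi(\langle X,Y\rangle)\,dX$.

**Flags.** A *subspace* is a right $\Delta$-subspace of $V=\Delta^r$. A *flag* is a chain, possibly empty, of nonzero proper subspaces. Let $V_i$ be the span of the first $i$ basis vectors.

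A standard parabolic subgroup $P=M_PN_P$ of $H$ is the stabilizer of a flag $\mathcal F_P=\{V_i:i\in I_P\}$, where $I_P\subset\{1,\dots,r-1\}$. The minimal one is $P_0$. Write
$$\mathfrak s=\mathfrak s_P^-\oplus\mathfrak s_P^0\oplus\mathfrak s_P^+$$
for the decomposition into strictly lower, diagonal and strictly upper blocks.

**Heights.** Put $\nu=\dim_{\mathbb Q}\Delta$. Fix a maximal order $O\subset\Delta$, and identify $\Delta\otimes_{\mathbb Q}\mathbb R$ with a product of matrix algebras over $\mathbb R,\mathbb C,\mathbb H$. Give it the Hilbert–Schmidt norm, scaled so that $O$ has covolume $1$. The standard maximal compact subgroup $K\subset H(\mathbb A)$ is the stabilizer of $\widehat O^{\,r}$ and of the resulting Euclidean norm on $V\otimes_{\mathbb Q}\mathbb R$.

For $h\in\mathbb R^r$, let $a_h=\mathrm{diag}(e^{h_1},\dots,e^{h_r})$, placed at the archimedean places. Put
$$\varpi_i(h)=h_1+\dots+h_i,\qquad \|h\|=\max_j|h_j|,\qquad \mathfrak a=\{h:\varpi_r(h)=0\}.$$
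For a parabolic subgroup $Q$ containing the diagonal matrices, let $A_Q^\infty$ consist of the $a_h$ with $h$ constant on the blocks of $Q$. Define $H_Q(x)=h$ when $x\in N_Q(\mathbb A)M_Q(\mathbb A)^1a_hK$ with $a_h\in A_Q^\infty$. Write $H_0=H_{P_0}$.

**Kernels.** A *class* $\mathfrak o\subset\mathfrak s$ is a nonempty fibre of the reduced characteristic polynomial. For a block triangular matrix this polynomial depends only on the diagonal blocks, so
$$\mathfrak o\cap(\mathfrak s_P^0\oplus\mathfrak s_P^+)=(\mathfrak o\cap\mathfrak s_P^0)+\mathfrak s_P^+. \tag{1}$$
Let $\hat\tau_P$ be the indicator function of $\{h:\varpi_i(h)>0\text{ for all }i\in I_P\}$. For $T\in\mathfrak a$, put
$$k_{P,\mathfrak o}(x)=\sum_{Y\in\mathfrak o\cap\mathfrak s_P^0}\int_{\mathfrak s^+_{P,\mathbb A}}f\big((Y+Z)^x\big)\,dZ,$$
$$k^T_{\mathfrak o}(x)=\sum_{P\supset P_0}(-1)^{|I_P|}\sum_{\gamma\in P(F)\backslash H(F)}\hat\tau_P\big(H_0(\gamma x)-T\big)\,k_{P,\mathfrak o}(\gamma x).$$
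By a change of variables, $k_{P,\mathfrak o}$ is left invariant under $P(F)$ and $N_P(\mathbb A)$. These are Li's kernels. His parameter lies in $\mathbb R^r$, but only its projection to $\mathfrak a$ matters.

A class is *regular semisimple* if its polynomial is separable. An element of $\mathfrak s_P^0$ is *elliptic* if none of its $M_P(F)$-conjugates lies in $\mathfrak s^0_{P'}\oplus\mathfrak s^+_{P'}$ for a standard $P'\subsetneq P$.

**Theorem.** *Let $f$ be a Schwartz–Bruhat function on $\mathfrak s_{\mathbb A}$.*

**(A)** *For every $T\in\mathfrak a$,*
$$\sum_{\mathfrak o}\int_{[H]}|k^T_{\mathfrak o}(x)|\,dx<\infty .$$

**(B)** *The integral $J^T_{\mathfrak o}(f)=\int_{[H]}k^T_{\mathfrak o}(x)\,dx$ is a polynomial in $T\in\mathfrak a$ of degree at most $r-1$. In particular, its constant term is $J_{\mathfrak o}(f):=J^0_{\mathfrak o}(f)$.*

**(C)** *We have the identity of absolutely convergent sums*
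$$\sum_{\mathfrak o}J_{\mathfrak o}(f)=\sum_{\mathfrak o}J_{\mathfrak o}(\hat f).$$

**(D)** *Let $\mathfrak o$ be regular semisimple, and let $Y_1\in\mathfrak o\cap\mathfrak s^0_{P_1}$ be elliptic, with centralizer $H_{Y_1}$. Then*
$$J_{\mathfrak o}(f)=\mathrm{vol}\big(A_{P_1}^\infty H_{Y_1}(F)\backslash H_{Y_1}(\mathbb A)\big)\int_{H_{Y_1}(\mathbb A)\backslash H(\mathbb A)}f(Y_1^x)\,v(x)\,dx .$$
*Here $v(x)$ is the volume of the projection to $\mathfrak a_1=\{h\in\mathfrak a:a_h\in A^\infty_{P_1}\}$ of the convex hull of the points $-H_Q(x)$, where $Q$ runs over the parabolic subgroups with Levi factor $M_{P_1}$.*

In (D), the measures are compatible with $H(\mathbb A)=A_H^\infty\times H^1$ and $A_{P_1}^\infty\cong A_H^\infty\times\mathfrak a_1$.

## 2. Previous work and what is new

The theorem is due to Li [Li, Theorems 1.1–1.4], who proves (A) and (B) for sufficiently regular $T$. His paper also contains a local weighted fundamental lemma. That is a separate result, which plays no part in the trace formula and is not treated here.

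Li's proof is the only one I know. It follows Arthur [A1, A2] and Chaudouard [C1].

- For (A), it uses Arthur's partition of unity and the functions $\sigma_{P_1}^{P_2}$. It then stratifies an alternating sum over an interval of parabolic subgroups and makes root-by-root estimates, the last of which are quoted from [C1].
- For (B), it uses Arthur's functions $\Gamma_Q$ and the convergence theorem for all Levi subgroups.
- For (D), it uses Weyl group combinatorics and Arthur's convex-hull lemma.

Treatments of neighbouring trace formulas, including the recent ones, also rest on a partition of unity. See Finis–Lapid [FL], Chaudouard–Li [CL] and Wakatsuki [W]. For $\mathfrak{gl}_n$, Chaudouard [C2] derives the partition from Harder–Narasimhan theory and works at $T=0$, still using the functions $\sigma_{P_1}^{P_2}$.

**The new ingredient is Lemma 2**, a pairing of flags that replaces all of this combinatorics.

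1. It leaves only differences of two adjacent kernels, in regions where a single simple root controls the whole height. One Poisson summation, with no attention to exponents, then proves (A).
2. It justifies an unfolding that gives $r-1$ second-order differential equations in $T$. These imply (B), with no trace formula for Levi subgroups.
3. Applied to the subspaces stable under $Y_1$, it gives the weight in (D).

As a by-product, no condition on $T$ is needed.

Several ideas are borrowed, and are reproved below. Lemma 1 is classical lattice geometry (Stuhler [S], Grayson [G]). Reading Arthur's truncation through degrees of subspaces goes back to Lafforgue [La]. The proof of Lemma 2 is modelled on the uniqueness proof for Harder–Narasimhan filtrations. Lemma 3 is a form of approximation by the constant term. The deduction of (C) from (A), and the auxiliary kernel and change of variables in §6, are as in [Li, §§7–8]; the last two come from [A1].

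Apart from textbook facts (Skolem–Noether, Poisson summation, the Iwasawa decomposition, compactness of norm-one idèle class groups), we quote only the existence of Siegel sets.

**Reduction theory** (Borel and Harish-Chandra; see [A1, p. 941]). *There are a compact set $\omega\subset N_{P_0}(\mathbb A)M_{P_0}(\mathbb A)^1$ and a number $b\ge0$ such that $H^1=P(F)\mathfrak S_P$ for every standard $P$, where*
$$\mathfrak S_P=\{pa_hk:\ p\in\omega,\ k\in K,\ h\in\mathfrak a,\ h_j-h_{j+1}\ge-b\text{ for all }j\notin I_P\}.$$

In Iwasawa coordinates, the Haar measure has density the exponential of a linear form in $h$. So $e^{-N\|h\|}$ is integrable on $\mathfrak S_P$ for large $N$.

## 3. Pairing the flags

For $x\in H(\mathbb A)$ and a subspace $U$, consider the lattice $\Lambda_U=U\cap x_{\mathrm{fin}}\widehat O^{\,r}$ in $U\otimes_{\mathbb Q}\mathbb R$, with the norm $u\mapsto\|x_\infty^{-1}u\|$. Define the *degree*
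$$d_x(U)=-\nu^{-1}\log\mathrm{covol}(\Lambda_U),\qquad d_x(0)=0.$$

**Lemma 1.**

(a) *We have $d_{\gamma xk}(\gamma U)=d_x(U)$ for $\gamma\in H(F)$ and $k\in K$. If $g\in H(\mathbb A)$ preserves $U_{\mathbb A}$ and multiplies its measure by $|g|_U$, then*
$$d_{gx}(U)=d_x(U)+\nu^{-1}\log|g|_U.$$
*In particular, $d_x(V_i)=\varpi_i(H_0(x))$.*

(b) *For fixed $x$, only finitely many subspaces have degree above a given bound.*

(c) *We have $d_x(U)+d_x(W)\le d_x(U\cap W)+d_x(U+W)$.*

*Proof.* (a) Let $\mathcal B$ be the product of the unit ball and $\widehat O^{\,r}$. Up to a factor depending only on $\dim U$, the number $e^{\nu d_x(U)}$ is the measure of $U_{\mathbb A}\cap x\mathcal B$. This gives both transformation rules. The last assertion follows from the Iwasawa decomposition, since coordinate subspaces have degree $0$ at $x=1$.

(b) The wedge of a $\mathbb Z$-basis of $\Lambda_U$ determines $U$. It is a vector of length $\mathrm{covol}(\Lambda_U)$ in the lattice $\bigwedge^{\nu\dim U}\Lambda_V$.

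(c) Projecting orthogonally away from $U\cap W$ divides each of the four covolumes by that of $\Lambda_{U\cap W}$. So we may assume $U\cap W=0$. Then $\Lambda_{U+W}$ contains $\Lambda_U\oplus\Lambda_W$, whose covolume is at most $\mathrm{covol}(\Lambda_U)\,\mathrm{covol}(\Lambda_W)$. ∎

From now on $x\in H^1$. Put
$$\varepsilon_T(U)=d_x(U)-\varpi_{\dim U}(T),$$
so that $\varepsilon_T(0)=\varepsilon_T(V)=0$. Call a flag *positive*, or *$T$-positive*, if $\varepsilon_T>0$ on all its members. For $\mathcal F=\gamma^{-1}\mathcal F_P$, put $k_{\mathcal F,\mathfrak o}(x)=k_{P,\mathfrak o}(\gamma x)$. By Lemma 1, the truncated kernel is the finite sum
$$k^T_{\mathfrak o}(x)=\sum_{\mathcal F\text{ positive}}(-1)^{|\mathcal F|}\,k_{\mathcal F,\mathfrak o}(x). \tag{2}$$

Suppose that $T'\in\mathfrak a$ has strictly decreasing entries and that neither of $U,W$ contains the other. Then
$$\varepsilon_{T'}(U)+\varepsilon_{T'}(W)<\varepsilon_{T'}(U\cap W)+\varepsilon_{T'}(U+W). \tag{3}$$
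Indeed, let $U\cap W$, $U$, $W$ have dimensions $m$, $m+p$, $m+q$. By Lemma 1(c), the right side exceeds the left by at least $\sum_{j=1}^p(T'_{m+j}-T'_{m+q+j})>0$.

Let $\rho=(r-1,r-3,\dots,1-r)$, so that $\varpi_i(\rho)=i(r-i)$. Fix any $c\ge0$ such that $T+c\rho$ has nonincreasing entries. Define the *score* of a nonzero proper subspace $U$ to be
$$\frac{\varepsilon_T(U)}{\dim U\,(r-\dim U)}.$$
Equivalently, it is the number $\lambda$ with $\varepsilon_{T+\lambda\rho}(U)=0$.

For a flag $\mathcal F$, let $\mathcal C(\mathcal F)$ be the set of nonzero proper subspaces comparable, under inclusion, with every member of $\mathcal F$. Call $\mathcal F$ *high* if some element of $\mathcal C(\mathcal F)$ has score greater than $c$, and *low* otherwise.

**Lemma 2 (pairing).** *Let $\mathcal F$ be high. The elements of $\mathcal C(\mathcal F)$ of maximal score form a chain. Call the largest of them, $W$, the pivot of $\mathcal F$. Then $\mathcal F\cup\{W\}$ and $\mathcal F\setminus\{W\}$ are both high, with the same pivot $W$.*

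*The same holds if all subspaces considered are restricted to a family closed under sums and intersections.*

*Proof.* By Lemma 1(b), the maximal score $\lambda>c$ is attained. Let $W$ be any subspace attaining it, and put $\mathcal F^+=\mathcal F\cup\{W\}$ and $\mathcal F^-=\mathcal F\setminus\{W\}$. Then
$$W\in\mathcal C(\mathcal F^+)\subset\mathcal C(\mathcal F)\subset\mathcal C(\mathcal F^-).$$

Take $U\in\mathcal C(\mathcal F^-)\setminus\mathcal C(\mathcal F^+)$. It is incomparable with $W$. So each member of $\mathcal F^-$ either contains both $U$ and $W$ or is contained in both. Hence $U\cap W$ and $U+W$ lie in $\mathcal C(\mathcal F)\cup\{0,V\}$.

On this set $\varepsilon_{T+\lambda\rho}\le0$, while $\varepsilon_{T+\lambda\rho}(W)=0$. Now (3) gives $\varepsilon_{T+\lambda\rho}(U)<0$, so $U$ has score less than $\lambda$. Thus the three sets have the same elements of maximal score, and all of these are comparable with $W$. ∎

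A pivot satisfies
$$\varepsilon_T(W)>c\ge0, \tag{4}$$
so adding or removing it preserves positivity. The positive flags are therefore partitioned into *cells*: single low flags, and pairs of high flags that differ by their pivot.

Define
$$X_P=\{x\in H^1:\mathcal F_P\text{ is positive and low}\},$$
$$X_{P,i}=\{x\in H^1:\mathcal F_P\text{ is positive and high, with pivot }V_i\}\qquad(i\in I_P).$$
By Lemma 1(a), these measurable sets are left $P(F)$-invariant. They are also left $N_P(\mathbb A)$-invariant, because $N_P$ preserves every element of $\mathcal C(\mathcal F_P)$ and acts on it unipotently.

Let $P^i\supset P$ be the stabilizer of $\mathcal F_P\setminus\{V_i\}$. Indexing each cell by its longest flag turns (2) into
$$k^T_{\mathfrak o}(x)=\sum_P(-1)^{|I_P|}\sum_{\gamma\in P(F)\backslash H(F)}\Big(\mathbf 1_{X_P}\,k_{P,\mathfrak o}+\sum_{i\in I_P}\mathbf 1_{X_{P,i}}\,(k_{P,\mathfrak o}-k_{P^i,\mathfrak o})\Big)(\gamma x). \tag{5}$$

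## 4. Convergence and the trace formula

Let $\delta_P$ be the modulus character of $P(\mathbb A)$. Since $\dim_F\Delta\tau=\dim_F\Delta$, the map $\mathrm{Ad}(a_h)$ multiplies the measure of $\mathfrak s^+_{P,\mathbb A}$ by $\delta_P(a_h)$.

Fix $i\in I_P$ and put $Q=P^i$. Then
$$\mathfrak s_Q^0=\mathfrak u^-\oplus\mathfrak s_P^0\oplus\mathfrak u^+,\qquad \mathfrak u^\pm=\mathfrak s_Q^0\cap\mathfrak s_P^\pm.$$
Write $Y^-$ for the $\mathfrak u^-$-component of $Y$, and put
$$R_{P,i}(x)=\sum_{Y\in\mathfrak s_Q^0,\ Y^-\ne0}\ \int_{\mathfrak s^+_{Q,\mathbb A}}\big|f\big((Y+Z)^x\big)\big|\,dZ.$$

**Lemma 3.** *There is a constant $A$ such that, for every $N\ge0$ and every $x=pa_hk\in\mathfrak S_P$ with $h_i\ge h_{i+1}$,*
$$R_{P,i}(x)+\sum_{\mathfrak o}|k_{P,\mathfrak o}(x)-k_{Q,\mathfrak o}(x)|\ \ll_{f,N}\ e^{A\|h\|-N(h_i-h_{i+1})}.$$

*Proof.* Put $a=a_h$, and write $p=np'$ with $n\in N_Q(\mathbb A)$ and $p'\in M_Q(\mathbb A)$. The matrix $p'$ is upper triangular, and $h_j-h_{j+1}\ge-b$ within each block of $Q$. So $g=a^{-1}p'ak$ stays in a fixed compact set. All terms are left $N_Q(\mathbb A)$-invariant, so we may replace $x$ by $ag$. Define
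$$\phi(Y)=\int_{\mathfrak s^+_{Q,\mathbb A}}f\big((Y+Z)^g\big)\,dZ\qquad(Y\in\mathfrak s^0_{Q,\mathbb A}),$$
$$\psi(Y^-+Y^0)=\int_{\mathfrak u^+_{\mathbb A}}\phi(Y^0+Z)\,\Psi(\langle Z,Y^-\rangle)\,dZ\qquad(Y^-\in\mathfrak u^-_{\mathbb A},\ Y^0\in\mathfrak s^0_{P,\mathbb A}).$$
Let $\phi^*$ be defined like $\phi$, with $|f|$ in place of $f$.

We have $k_{Q,\mathfrak o}(x)=\delta_Q(a)\sum_{Y\in\mathfrak o\cap\mathfrak s_Q^0}\phi(Y^a)$. By (1), the terms with $Y^-=0$ run over $(\mathfrak o\cap\mathfrak s_P^0)+\mathfrak u^+$. By Poisson summation on $\mathfrak u^+$, they contribute
$$\delta_P(a)\sum_{Y\in\mathfrak u^-+(\mathfrak o\cap\mathfrak s_P^0)}\psi(Y^a).$$
In this new sum, the terms with $Y^-=0$ give exactly $k_{P,\mathfrak o}(x)$. Hence
$$\sum_{\mathfrak o}|k_{P,\mathfrak o}(x)-k_{Q,\mathfrak o}(x)|\le\delta_Q(a)\sum_{\substack{Y\in\mathfrak s_Q^0\\Y^-\ne0}}\phi^*(Y^a)+\delta_P(a)\sum_{\substack{Y\in\mathfrak u^-\oplus\mathfrak s_P^0\\Y^-\ne0}}|\psi(Y^a)|.$$
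The first term on the right is $R_{P,i}(x)$.

Uniformly in $g$, the functions $\phi^*$ and $\psi$ have compact support at the finite places and decay rapidly at infinity. Since $a$ is archimedean, only $Y$ in a fixed lattice of $\mathfrak s$ contribute.

The $(l,j)$ entry of $Y^a$ is $e^{h_j-h_l}Y_{lj}$. If $Y^-\neq0$, then $Y_{lj}\ne0$ for some $j\le i<l$ in one block of $Q$, and there $h_j-h_l\ge h_i-h_{i+1}-rb$. So, for a fixed norm on $\mathfrak s\otimes_{\mathbb Q}\mathbb R$,
$$\|Y^a\|\gg e^{h_i-h_{i+1}}\qquad\text{and}\qquad\|Y^a\|\gg e^{-2\|h\|}\|Y\|.$$
Fix $D>\dim_{\mathbb Q}\mathfrak s$. Each summand is then
$$\ll\|Y^a\|^{-N-D}\ll e^{2D\|h\|-N(h_i-h_{i+1})}\,\|Y\|^{-D}.$$
The sum of $\|Y\|^{-D}$ over nonzero lattice points converges, and $\delta_P(a)$ and $\delta_Q(a)$ are $e^{O(\|h\|)}$. ∎

By (2), the next proposition contains (A).

**Proposition 4.** *The function*
$$\Theta(x)=\sum_{\mathfrak o}\ \sum_{\text{cells }\sigma}\Big|\sum_{\mathcal F\in\sigma}(-1)^{|\mathcal F|}k_{\mathcal F,\mathfrak o}(x)\Big|$$
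*is integrable on $[H]$. Moreover, $\mathfrak S_P\cap X_P$ is relatively compact, and $R_{P,i}$ is integrable on $\mathfrak S_P\cap X_{P,i}$.*

*Proof.* Index the cells as in (5) and unfold. For the first assertion, it suffices to show that $\sum_{\mathfrak o}|k_{P,\mathfrak o}|$ is integrable on $\mathfrak S_P\cap X_P$, and that $\sum_{\mathfrak o}|k_{P,\mathfrak o}-k_{P^i,\mathfrak o}|$ is integrable on $\mathfrak S_P\cap X_{P,i}$.

Let $x=pa_hk$ lie in one of these sets. Put $\lambda=c$ in the first case, and let $\lambda$ be the score of $V_i$ in the second. Every $V_j$ with $0<j<r$ belongs to $\mathcal C(\mathcal F_P)$, so
$$\varpi_j(h-T-\lambda\rho)\le0\qquad(0\le j\le r). \tag{6}$$
Positivity gives $\varpi_j(h)\ge\varpi_j(T)$ for $j\in I_P\cup\{0,r\}$. Between consecutive such indices, $j\mapsto\varpi_j(h+b\rho)$ is concave, by the definition of $\mathfrak S_P$. So all $\varpi_j(h)$ are bounded below independently of $x$. Together with (6), this gives
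$$\|h\|\ll1+\lambda .$$

In the first case $h$ is therefore bounded. So $x$ stays in a compact set, on which $\sum_{\mathfrak o}|k_{P,\mathfrak o}|$ is bounded.

In the second case, (6) is an equality at $j=i$. Comparing with $j=i\pm1$ gives
$$h_i-h_{i+1}\ge T_i-T_{i+1}+2\lambda\ge2(\lambda-c)>0 .$$
Hence $\|h\|\ll1+h_i-h_{i+1}$. The bound of Lemma 3 is thus $O(e^{-N\|h\|})$ for every $N$, which is integrable for large $N$. ∎

**Proof of (C).** For $Y\in\mathfrak s^0_{P,\mathbb A}$, put $f_P(Y)=\int_{\mathfrak s^+_{P,\mathbb A}}f(Y+Z)\,dZ$. Fourier inversion between the dual spaces $\mathfrak s_P^+$ and $\mathfrak s_P^-$ shows that $(\hat f)_P$ is the Fourier transform of $f_P$. Poisson summation gives
$$\sum_{Y\in\mathfrak s_P^0}f_P(Y)=\sum_{Y\in\mathfrak s_P^0}(\hat f)_P(Y).$$
Conjugation by $x$ commutes with the Fourier transform. So $\sum_{\mathfrak o}k_{P,\mathfrak o}(x)$ is the same for $f$ and $\hat f$, and hence so is $\sum_{\mathfrak o}k^0_{\mathfrak o}(x)$. Integrate over $[H]$, using (A). ∎

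## 5. Polynomiality

Fix $\mathfrak o$ and $f$, and write $J(T)=J^T_{\mathfrak o}(f)$. Recall that the constant $c$ may be taken as large as we like.

**Step 1: $J$ is continuous.** Suppose $0\le\varpi_j(T'-T)\le c$ for all $j$. By (4), the $T'$-positive flags form a union of cells for $T$. So $|k^{T'}_{\mathfrak o}|\le\Theta$ throughout this box of parameters.

By Lemma 1(b), $k^{T'}_{\mathfrak o}(x)$ is constant in the parameter near $T'$, unless $\varepsilon_{T'}(U)=0$ for some $U\ne0,V$. For fixed $T'$, these exceptional $x$ form a null set. Dominated convergence gives continuity in the interior of the box, and such interiors cover $\mathfrak a$.

**Step 2: differential equations.** For $0<i<r$, let $\beta_i\in\mathfrak a$ have entries $1,-1$ in positions $i,i+1$ and zeros elsewhere. Thus $\varpi_j(\beta_i)=\delta_{ij}$. Let $\zeta_i\in\mathfrak a$ have its first $i$ entries equal to $r-i$ and the others equal to $-i$. We claim that, as distributions on $\mathfrak a$,
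$$\partial_{\zeta_i}\partial_{\beta_i}J=0. \tag{7}$$

Fix $u>0$ and take $c\ge u$. The flags that are positive for $T$ but not for $T+u\beta_i$ are the $T$-positive flags with an $i$-dimensional member $U$ satisfying $\varepsilon_T(U)\le u$. Sort them by $U$. If $Q$ is the stabilizer of $V_i$, this gives
$$k^T_{\mathfrak o}(x)-k^{T+u\beta_i}_{\mathfrak o}(x)=\sum_{\gamma\in Q(F)\backslash H(F)}\kappa^T(\gamma x),$$
where
$$\kappa^T(x)=\mathbf 1_{\varpi_i(H_0(x)-T)\le u}\sum_{P\subset Q}(-1)^{|I_P|}\sum_{\eta\in P(F)\backslash Q(F)}\hat\tau_P\big(H_0(\eta x)-T\big)\,k_{P,\mathfrak o}(\eta x).$$

By (4), such a $U$ is never a pivot, so the positive flags containing it form a union of cells. Hence $\sum_\gamma|\kappa^T(\gamma x)|\le\Theta(x)$, and we may unfold. Since $\kappa^T$ is left $N_Q(\mathbb A)$-invariant,
$$J(T)-J(T+u\beta_i)=\int_K\int_{M_Q(F)\backslash(M_Q(\mathbb A)\cap H^1)}\kappa^T(mk)\,\delta_Q(m)^{-1}\,dm\,dk. \tag{8}$$

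For $s\in\mathbb R$, the element $a=a_{s\zeta_i}$ centralizes $M_Q$ and $\mathfrak s_Q^0$. For $P\subset Q$, we therefore have $k_{P,\mathfrak o}(ay)=\delta_Q(a)k_{P,\mathfrak o}(y)$. Also $H_0(ay)=H_0(y)+s\zeta_i$. Choosing the $\eta$ in $M_Q(F)$, we get
$$\kappa^{T+s\zeta_i}(ax)=\delta_Q(a)\,\kappa^T(x).$$
The substitution $m\mapsto am$ now shows that (8) is unchanged by $T\mapsto T+s\zeta_i$. This proves (7).

**Step 3: solving the equations.** For $I\subset\{1,\dots,r-1\}$, put $J_I=\big(\prod_{i\in I}\partial_{\beta_i}\big)J$. The families $(\zeta_i)_{i\in I}$ and $(\beta_j)_{j\notin I}$ are linearly independent and orthogonal to each other. Together they form a basis of $\mathfrak a$. In this basis,
$$\partial_{\zeta_i}J_I=0\quad(i\in I),\qquad \partial_{\beta_j}J_I=J_{I\cup\{j\}}\quad(j\notin I).$$
By descending induction on $|I|$, the distribution $J_I$ is a polynomial of degree at most $r-1-|I|$. Taking $I=\varnothing$ and using Step 1 proves (B). ∎

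The operators in (7) were suggested by the quadratic relations in the cohomology of the Peterson variety [HHM]. No result about that variety is used.

## 6. The regular semisimple terms

Let $\mathfrak o$ be regular semisimple.

**Lemma 5.**

(a) *The class $\mathfrak o$ is a single $H(F)$-orbit. The centralizer in $\mathfrak h$ of any $Y\in\mathfrak o$ is a product of fields.*

(b) *For $Y\in\mathfrak o\cap\mathfrak s_P^0$, the map $n\mapsto Y^n-Y$ is a bijection $N_P(F)\to\mathfrak s_P^+$ and a measure-preserving bijection $N_P(\mathbb A)\to\mathfrak s^+_{P,\mathbb A}$.*

*Proof.* (a) Over $\bar F$, diagonalize $\alpha$. Then $\mathfrak h$ becomes $M_m\times M_m\subset M_{2m}$, and $Y=\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$ has characteristic polynomial $\det(t^2-AB)$. Separability means that $AB$ has distinct nonzero eigenvalues.

So $Y$ is $H(\bar F)$-conjugate to the element with $A=1$ and with $B$ the diagonal matrix of these eigenvalues. The centralizer of that element is $\bar F^m$, which proves the second assertion.

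For $Y,Y'\in\mathfrak o$, the $F$-space $\{g\in\mathfrak h:Yg=gY'\}$ therefore contains an invertible element over $\bar F$. Since $F$ is infinite, it contains one over $F$.

(b) Write $n=1+Z$, so that $Y^n-Y=n^{-1}(YZ-ZY)$. The linear map $Z\mapsto YZ-ZY$ acts block by block. It is injective because the centralizer has no nonzero nilpotents, and so it is bijective by dimension. It preserves adelic measures by the product formula.

The factor $n^{-1}$ changes each block only by a polynomial in the blocks of $Z$ closer to the diagonal. Solving one block diagonal at a time proves both assertions. ∎

**Proof of (D).** Take $T=0$ and $c=0$.

Say that $Y\in\mathfrak s$ *stabilizes* $U$ if $YU\subset U\tau$ inside $C^r$. The subspaces stabilized by $Y$ form a family $\mathcal L_Y$ closed under sums and intersections. We have $\mathcal F_P\subset\mathcal L_Y$ exactly when $Y\in\mathfrak s_P^0\oplus\mathfrak s_P^+$.

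**Step 1: replacing integrals by sums.** Put
$$j_P(x)=\sum_{Y\in\mathfrak o\cap(\mathfrak s_P^0\oplus\mathfrak s_P^+)}f(Y^x).$$
Define $j(x)$ like $k^0_{\mathfrak o}(x)$, with $j_P$ in place of $k_{P,\mathfrak o}$. Formulas (2) and (5) hold for $j$ as well. By (1) and Lemma 5(b),
$$\int_{[N_P]}j_P(nx)\,dn=k_{P,\mathfrak o}(x),\qquad \int_{[N_{P^i}]}|j_P-j_{P^i}|(nx)\,dn\le R_{P,i}(x).$$

The sets $X_P$ and $X_{P,i}$ are $N_P(\mathbb A)$-invariant, and $N_{P^i}\subset N_P$. By Proposition 4, every term of (5) for $j$ is therefore absolutely integrable after unfolding. This remains true with $|f|$ in place of $f$.

Corresponding terms for $j$ and $k^0_{\mathfrak o}$ have the same average over $[N_P]$. Hence $J_{\mathfrak o}(f)=\int_{[H]}j(x)\,dx$.

**Step 2: pairing again.** By (2),
$$j(x)=\sum_{Y\in\mathfrak o}f(Y^x)\,\chi_Y(x),\qquad \chi_Y(x)=\sum_{\mathcal F\subset\mathcal L_Y\text{ positive}}(-1)^{|\mathcal F|}.$$
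Apply Lemma 2 within $\mathcal L_Y$. If some $U\in\mathcal L_Y$ has $d_x(U)>0$, then every positive flag in $\mathcal L_Y$ is high, including the empty flag. All terms then cancel in pairs. Otherwise only the empty flag is positive.

So $\chi_Y(x)$ is $1$ if $d_x\le0$ on $\mathcal L_Y$, and is $0$ otherwise. By Lemma 5(a) and the integrability for $|f|$, we may unfold:
$$J_{\mathfrak o}(f)=\int_{H_{Y_1}(F)\backslash H^1}f(Y_1^x)\,\chi_{Y_1}(x)\,dx. \tag{9}$$

**Step 3: the stable subspaces.** Let $L$ be the centralizer of $Y_1$ in $\mathfrak h$. The image in $V$ of any idempotent of $L$ is stable under $Y_1$.

Conversely, every stable $U\neq0,V$ is such an image. To see this, conjugate by $H(F)$ so that $U=V_i$. By (1) and Lemma 5(b), a further conjugation preserving $V_i$ makes $Y_1$ block diagonal. It then commutes with the standard projector onto $V_i$.

Let $V=B_1\oplus\dots\oplus B_l$ be the block decomposition for $M_{P_1}$. The block projectors lie in $L$. They are primitive in $L$, since a nonzero stable subspace properly contained in a block would contradict ellipticity.

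Hence $\mathcal L_{Y_1}$ consists of the sums of blocks, and $L=\prod_jL_j$ with $L_j$ a field acting on $B_j$. It follows that
$$H_{Y_1}(\mathbb A)=A^\infty_{P_1}\times\prod_j\mathbb A^1_{L_j},$$
where $\mathbb A^1_{L_j}$ denotes the norm-one idèles. In particular, the volume factor in (D) is finite.

For a sum of blocks $U$, let $h(U)$ be the sum of the coordinates of $h$ that belong to $U$. By Lemma 1(a), the norm-one idèles do not change $d_x(U)$, while $d_{a_hx}(U)=d_x(U)+h(U)$. So integrating (9) first over the centralizer gives the formula in (D), with $v(x)$ replaced, for $x\in H^1$, by the volume of
$$\Pi(x)=\{h\in\mathfrak a_1:\ h(U)\le-d_x(U)\text{ for all }U\in\mathcal L_{Y_1}\}.$$

**Step 4: the polytope.** It remains to show that $\Pi(x)$ is the convex hull of the points $h_Q=-H_Q(x)$. We use Edmonds's greedy argument [E].

The groups $Q$ correspond to the orderings of the blocks. Number the blocks in the order given by $Q$, and put $G_j=B_1+\dots+B_j$. By Lemma 1(a), $h_Q(G_j)=-d_x(G_j)$.

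Let $U\in\mathcal L_{Y_1}$ and $B_j\subset U$. Lemma 1(c), applied to $G_{j-1}$ and $U\cap G_j$, gives
$$h_Q(B_j)=d_x(G_{j-1})-d_x(G_j)\le d_x(U\cap G_{j-1})-d_x(U\cap G_j).$$
Summing over the blocks in $U$ gives $h_Q(U)\le-d_x(U)$. So $\Pi(x)$ contains every $h_Q$.

Conversely, take any linear form $h\mapsto\sum_jt_j\,h(B_j)$ on $\mathfrak a_1$. Order the blocks so that $t_1\ge\dots\ge t_l$, and let $Q$ be the corresponding group. The form equals $\sum_{j<l}(t_j-t_{j+1})\,h(G_j)$, so it attains its maximum over $\Pi(x)$ at $h_Q$. Thus no linear form separates a point of $\Pi(x)$ from the convex hull, and the two sets coincide. ∎
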